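\documentclass{amsart}
\usepackage{amssymb}

\subjclass[2020]{16W50}
\keywords{Group gradings, incidence algebras, semicentral idempotents}

\title[Group gradings on incidence algebras: a short proof]{A short proof of the structure theorem for group gradings on incidence algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}{Example}

\newcommand{\F}{\mathbb{F}}

\begin{document}
\begin{abstract}
Santulo, Souza and Yasumura showed that a finite-dimensional incidence algebra graded by a group is block triangular, with group algebras of finite abelian subgroups on the diagonal. We give an elementary proof of about one page, valid for every field and every group. It consists of one comparison of homogeneous components and an induction over homomorphic images.

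We also deduce the known description of the off-diagonal blocks for abelian grading groups.
\end{abstract}
\maketitle

\section{Introduction}

A grading splits an algebra into pieces whose products are governed by a group, and the list of all gradings on an algebra reflects its symmetries. Recall that a grading on an algebra $A$ by a group $G$ is a decomposition into subspaces $A=\bigoplus_{g\in G}A_g$ with $A_gA_h\subseteq A_{gh}$. The elements of $A_g$ are called homogeneous of degree $g$. The general theory is presented in \cite{EK}.

For the algebra $UT_n$ of upper triangular matrices, all gradings are known: after an automorphism, the matrix units are homogeneous \cite{VZ}, and such gradings are classified in \cite{DKV}. The incidence algebra $I(X)$ of a finite poset $X$ may have other gradings \cite{MS}, and this happens even when $X$ is an antichain \cite{Das}. Their general form is given by the following theorem, which is the subject of this paper.

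\begin{Thm}\label{main}
Let $X$ be a finite poset, and suppose that its incidence algebra over a field $\F$ is graded by a group $G$. Then there is an isomorphism of graded algebras
\[
I(X)\cong\begin{pmatrix}\F H_1&M_{12}&\cdots&M_{1t}\\&\F H_2&\ddots&\vdots\\&&\ddots&M_{t-1,t}\\&&&\F H_t\end{pmatrix},
\]
in which the $H_i$ are finite abelian subgroups of $G$ and the $M_{ij}$ are graded $(\F H_i,\F H_j)$-bimodules. For every $i$, the order of $H_i$ is not divisible by $\operatorname{char}\F$, and $\F$ contains a primitive root of unity of order $\exp H_i$.
\end{Thm}

This is the main result of Santulo, Souza and Yasumura \cite[Theorem 1]{SSY}, who assume in addition that $\operatorname{char}\F=0$, or $\operatorname{char}\F>\dim I(X)$, or $G$ is abelian. These assumptions make the Jacobson radical graded, in the first two cases by a theorem of Gordienko \cite{Gor}. Their proof then diagonalizes a family of minimal homogeneous idempotents, shows that the corners are graded division algebras, orders the corners by counting comparable pairs in $X$, and removes a $2$-cocycle. The work was continued in \cite{DY}.

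The closest work to ours is that of Hindi and Sch\"utzer \cite{HS}. They removed the additional assumptions, allowed any indecomposable commutative ring of coefficients, and went on to a complete classification. Their route to the block form occupies Sections 2--6 of \cite{HS}. They identify the corners of $I(X)$ with incidence algebras by conjugating idempotents, and determine when an incidence algebra is a group algebra. Next they attach to an extremal element of $X$ a primitive homogeneous idempotent whose corner is a group algebra. Finally they assemble such idempotents into a complete set, prove that it is partially ordered, and derive the triangular decomposition.

We also start from an extremal element. That idea, and the generality of Theorem \ref{main}, are therefore due to \cite{HS}. (Our account of Sections 4--6 of that paper follows the outline in its introduction, and the computation in Lemma \ref{key} may well overlap with theirs.) Our contribution is to shorten the whole argument by means of two observations.
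\begin{enumerate}
\item The first step works in any finite-dimensional graded algebra $A$ having a non-zero idempotent $p$ with $Ap=\F p$. It gives a homogeneous idempotent $e$ for which the \emph{whole left ideal} $Ae$ is a group algebra. So the first diagonal block comes together with the zeros below it.
\item Because of these zeros, the complementary corner is a \emph{homomorphic image} of $A$. Every non-zero homomorphic image of $I(X)$ has an idempotent $p$ as above, so the step can be repeated.
\end{enumerate}
The blocks thus appear already in triangular order. We never diagonalize an idempotent, prove that it is primitive, or identify a corner with an incidence algebra. We use no radicals, cocycles or partial order on the blocks. The only outside fact needed is that finite subgroups of $\F^\times$ are cyclic.

The proof of Theorem \ref{main} is in Section \ref{S_gradings}. As a supplement, in Section \ref{S_bimodules} we deduce from it the partial order on the blocks and the following result, which is \cite[Theorem 2]{SSY}.

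\begin{Thm}\label{bimod}
In Theorem \ref{main}, let $G$ be abelian, $i<j$, and $L=H_i\cap H_j$. There are non-zero homogeneous elements $m_1,\ldots,m_s\in M_{ij}$ and distinct characters $\chi_1,\ldots,\chi_s\colon L\to\F^\times$, with $0\le s\le|L|$, such that
\[
M_{ij}=\bigoplus_{\ell=1}^s\F H_i\,m_\ell\,\F H_j,\qquad zm_\ell=\chi_\ell(z)m_\ell z\quad(z\in L).
\]
As a graded vector space, the $\ell$-th summand is $\F(H_iH_j)$ shifted by $\deg m_\ell$.
\end{Thm}

\begin{Example}
The mechanism can be seen in \cite[Example 1]{SSY}. There $\operatorname{char}\F\ne2$ and $X=\{1,2,3\}$, with $1$ below the incomparable elements $2$ and $3$. The elements $e_{11}$ and $e_{22}+e_{33}$ have trivial degree, and the degree of $e_{22}-e_{33}$ has order $2$. The first step takes $p=e_{11}$ and gives the block $\F$. In the remaining corner we take
\[
p=e_{22}=\tfrac12(e_{22}+e_{33})+\tfrac12(e_{22}-e_{33}).
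\]
The two homogeneous components of $p$, multiplied by $2$, form a group. Their span is the second block, $\F\mathbb{Z}_2$.
\end{Example}

\section{Preliminaries}

Throughout, $\F$ is any field and $G$ is any group, with neutral element $1$. Algebras are associative, unital and finite-dimensional. For a finite subgroup $H\subseteq G$, the algebra $\F H$ is graded by $\deg h=h$.

\subsection{Incidence algebras}
Label the elements of the poset $(X,\preceq)$ as $1,\ldots,n$ so that $x\preceq y$ implies $x\le y$. Then $I(X)$ is the subalgebra of $UT_n$ spanned by the matrix units $e_{xy}$ with $x\preceq y$.

\subsection{Block decompositions}
Let $A$ be a $G$-graded algebra. Its unit lies in $A_1$. Indeed, the degree $1$ component $c$ of the unit satisfies $ca=a$ for every homogeneous $a$, hence for every $a$, and so $c=1$.

Let $e_1,\ldots,e_t\in A_1$ be orthogonal idempotents with sum $1$. Then $A=\bigoplus_{i,j}e_iAe_j$, each $e_iAe_i$ is a graded algebra with unit $e_i$, and each $e_iAe_j$ is a graded $(e_iAe_i,e_jAe_j)$-bimodule. The map $a\mapsto(e_iae_j)_{i,j}$ is a graded isomorphism from $A$ onto the corresponding algebra of block matrices.

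\begin{Def}
Such a sequence $e_1,\ldots,e_t$ is a \emph{triangular system} if $e_jAe_i=0$ for $j>i$, and each $e_iAe_i$ is graded isomorphic to $\F H_i$ for a finite subgroup $H_i\subseteq G$ whose order is invertible in $\F$. The zero algebra has the empty triangular system.
\end{Def}

\section{Group gradings on incidence algebras}\label{S_gradings}

We begin by constructing one column of the block matrix.

\begin{Lemma}\label{key}
Let $A$ be a $G$-graded algebra, and let $p\in A$ be a non-zero idempotent, not necessarily homogeneous, with $Ap=\F p$. Then there are an idempotent $e\in A_1$ and a finite subgroup $H\subseteq G$, of order invertible in $\F$, such that $Ae=eAe\cong\F H$ as graded algebras.
\end{Lemma}
\begin{proof}
The equation $ap=\chi(a)p$ defines an algebra homomorphism $\chi\colon A\to\F$ with $\chi(p)=1$. The set
\[
H=\{h\in G\mid\chi(A_h)\ne0\}
\]
is finite, non-empty and closed under products, so it is a subgroup. Write $p=\sum_gp_g$ with $p_g\in A_g$. For $a\in A_h$, comparing the components of degree $hg$ in $ap=\chi(a)p$ gives
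\begin{equation}\label{basic}
ap_g=\chi(a)\,p_{hg}\qquad(g,h\in G,\ a\in A_h).
\end{equation}

If $h\in H$, choose $a\in A_h$ with $\chi(a)=1$. Then $ap_1=p_h$, and so $\chi(p_h)=\chi(p_1)$. If $h\notin H$, then $\chi(p_h)=0$. Summing over $h$, we get
\[
1=\chi(p)=|H|\,\chi(p_1).
\]
Thus $|H|$ is invertible in $\F$, and the elements $u_h=|H|\,p_h\in A_h$, for $h\in H$, satisfy $\chi(u_h)=1$. In particular they are non-zero, and \eqref{basic} gives $u_hu_g=u_{hg}$ for $g,h\in H$. Hence they span a graded algebra $D\cong\F H$, with unit $e=u_1$.

Finally, let $a\in A_h$. By \eqref{basic}, $ae=\chi(a)u_h$ if $h\in H$, and $ae=0$ otherwise. Therefore $Ae\subseteq D=eDe\subseteq eAe\subseteq Ae$.
\end{proof}

The remaining columns are obtained by induction.

\begin{Prop}\label{induction}
Let $\pi\colon I(X)\to A$ be a surjective homomorphism of ungraded algebras. Then $A$, endowed with any $G$-grading, has a triangular system.
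\end{Prop}
\begin{proof}
We use induction on $\dim A$, and may assume $A\ne0$. Since $\sum_x\pi(e_{xx})=1$, there is a least $x$ such that $p=\pi(e_{xx})\ne0$. For $y\prec x$ we have $\pi(e_{yx})=\pi(e_{yy})\pi(e_{yx})=0$. Hence $Ap=\pi(I(X)e_{xx})=\F p$.

Let $e$ be given by Lemma \ref{key}, and put $f=1-e\in A_1$. Then $fAe=feAe=0$, so
\[
fabf=fa(e+f)bf=(faf)(fbf)\qquad(a,b\in A).
\]
Thus the graded algebra $fAf$ is a homomorphic image of $A$, and therefore of $I(X)$. It does not contain $e$, so its dimension is smaller and it has a triangular system $e_2,\ldots,e_t$. For $i,j\ge2$ we have $e_iAe_j=e_i(fAf)e_j$ and $e_jAe\subseteq fAe=0$. Hence $e,e_2,\ldots,e_t$ is a triangular system of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{induction}, $I(X)$ has a triangular system $e_1,\ldots,e_t$. This gives the block form, with $M_{ij}=e_iI(X)e_j$, and the assertion on the characteristic. It remains to show that $H=H_i$ is abelian and to find the root of unity.

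Let $u_h\in e_iI(X)e_i$ correspond to $h\in H$, and let $m=|H|$. The map $h\mapsto u_h+1-e_i$ embeds $H$ in the group of units of $UT_n$. Suppose that a matrix $v$ in the image has all diagonal entries equal to $1$. Then $w=1+v+\cdots+v^{m-1}$ has all diagonal entries equal to $m$, so it is invertible. From $(v-1)w=v^m-1=0$ we get $v=1$. Thus taking diagonals embeds $H$ in $(\F^\times)^n$, and $H$ is abelian.

Let $q=\exp H$ and $C=\{\lambda\in\F\mid\lambda^q=1\}$. This is a cyclic group whose order divides $q$. Since $H$ embeds in $C^n$, the number $q$ also divides $|C|$. So a generator of $C$ has order $q$.
\end{proof}

\begin{Remark}
Two ingredients above are classical. The equality $1=|H|\chi(p_1)$ imitates the usual computation of the idempotent $|H|^{-1}\sum_{h\in H}h$ of a group algebra; compare \cite[Section 3]{HS}. Idempotents with $Ae=eAe$ are called left semicentral, and splitting them off one at a time is a standard way to obtain triangular forms of ungraded rings \cite{BHKP}.
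\end{Remark}

\begin{Remark}
The brevity of the proof does not come from working over a field. Let $R\ne0$ be a commutative ring with no idempotents other than $0$ and $1$, as in \cite{HS}. The proof gives Theorem \ref{main} over $R$, with $|H_i|\in R^\times$, after three adjustments.

First, in Proposition \ref{induction} we consider only images $A$ that are projective $R$-modules, and use induction on the rank. The direct summands $fAf$ and $Ap$ of $A$ are again projective. In particular the annihilator of $Rp=Ap$ in $R$ is generated by an idempotent, so it is zero and $\chi$ is well defined.

Second, the proof of Lemma \ref{key} needs each $\chi(A_h)$ to be $0$ or $R$. Put $c_h=\chi(p_h)$. By \eqref{basic}, $\chi(A_h)(c_1-c_h)=0$, and in particular $c_h^2=c_1c_h$. A maximal ideal containing $c_1$ would contain every $c_h$, whereas $\sum_hc_h=1$. So $c_1$ is a unit and $c_h/c_1$ is an idempotent. If it is $1$, then $\chi(A_h)=R$; if it is $0$, then $\chi(A_h)=0$.

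Third, the last paragraph of the proof uses the known fact that the $q$-th roots of unity in $R$ form a cyclic group when $q\in R^\times$ (see \cite[Section 3]{HS}).
\end{Remark}

\section{On the structure of the bimodules}\label{S_bimodules}

Nothing in this section is needed for Theorem \ref{main}. The corollaries and Theorem \ref{bimod} are known \cite{SSY,HS}, and we show that they can be recovered afterwards. We work over the field $\F$, write $A=I(X)$, and identify $e_iAe_i$ with $\F H_i$. By the last assertions of Theorem \ref{main}, each $\F H_i$ is a direct product of copies of $\F$.

\begin{Cor}
The Jacobson radical of $I(X)$ is the graded ideal $\bigoplus_{i<j}M_{ij}$.
\end{Cor}
\begin{proof}
This ideal is nilpotent, and the quotient $\prod_i\F H_i$ is semisimple.
\end{proof}

\begin{Lemma}\label{rankone}
If $\varepsilon$ is a primitive idempotent of $\F H_i$, then $\varepsilon=\varepsilon e_{xx}\varepsilon$ for some $x\in X$. If moreover $\eta$ is a primitive idempotent of $\F H_j$, then $\dim\varepsilon A\eta\le1$.
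\end{Lemma}
\begin{proof}
The idempotent $\varepsilon$ is not nilpotent, so its $(x,x)$ entry is $1$ for some $x$. The element $\varepsilon e_{xx}\varepsilon$ lies in $\varepsilon A\varepsilon=\varepsilon\F H_i\varepsilon=\F\varepsilon$ and also has $(x,x)$ entry $1$, so it equals $\varepsilon$. Likewise $\eta=\eta e_{yy}\eta$ for some $y$. Hence $\varepsilon A\eta\subseteq\varepsilon(e_{xx}Ae_{yy})\eta$, which has dimension at most $1$.
\end{proof}

\begin{Cor}
The relation $e_iAe_j\ne0$ is a partial order on $\{1,\ldots,t\}$.
\end{Cor}
\begin{proof}
Only transitivity needs proof. Let $a\in e_iAe_j$ and $b\in e_jAe_k$ be non-zero and homogeneous. The idempotent $\varepsilon=|H_j|^{-1}\sum_{h\in H_j}h$ is primitive, so $\varepsilon=\varepsilon e_{xx}\varepsilon$ for some $x$. The elements $a\varepsilon$ and $\varepsilon b$ are non-zero, since $a/|H_j|$ and $b/|H_j|$ are among their homogeneous components. Thus $a\varepsilon e_{xx}$ is a non-zero matrix supported in column $x$, and $e_{xx}\varepsilon b$ is a non-zero matrix supported in row $x$. Their product is a non-zero element of $e_iAe_k$.
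\end{proof}

\begin{proof}[Proof of Theorem \ref{bimod}]
Write $M=M_{ij}$. As in \cite[Section 4]{SSY}, let $z\in L$ act on each component $M_g$ by $m\mapsto zmz^{-1}$. These operators commute, and they are diagonalizable because $\F$ contains a primitive root of unity of order $\exp L$. Choose one $g$ in each coset of $H_iH_j$, and a basis of common eigenvectors of each chosen $M_g$. Let $m_1,\ldots,m_s$ be all these vectors, and $\chi_1,\ldots,\chi_s$ their characters.

Choose $S\subseteq H_i\times H_j$ so that multiplication maps $S$ bijectively onto $H_iH_j$. For $(h,k)\in S$, the map $m\mapsto hmk$ is a bijection $M_g\to M_{hgk}$. So the elements $hm_\ell k$, with $(h,k)\in S$ and $1\le\ell\le s$, form a basis of $M$. Every pair in $H_i\times H_j$ has the form $(hz,z^{-1}k)$ with $(h,k)\in S$ and $z\in L$, and
\[
(hz)\,m_\ell\,(z^{-1}k)=\chi_\ell(z)\,hm_\ell k.
\]
Hence $N_\ell=\F H_i\,m_\ell\,\F H_j$ has the basis $\{hm_\ell k\mid(h,k)\in S\}$. This gives $M=\bigoplus_\ell N_\ell$ and the description of $N_\ell$ as a graded space.

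The same formula shows that $\chi_\ell$ determines $N_\ell$ as an ungraded bimodule. Take primitive idempotents $\varepsilon\in\F H_i$ and $\eta\in\F H_j$ with $\varepsilon N_\ell\eta\ne0$. If $\chi_r=\chi_\ell$ for some $r\ne\ell$, then also $\varepsilon N_r\eta\ne0$, so $\dim\varepsilon A\eta\ge2$, contrary to Lemma \ref{rankone}. Thus the characters are distinct, and $s\le|L|$.
\end{proof}

\section{Examples}

\subsection{The idempotents need not be diagonal}
Let $g\ne1$, and grade $A=UT_2$ by $A_1=\mathrm{Span}\{1,e_{11}+e_{12}\}$ and $A_g=\F e_{12}$. The components of $p=e_{11}$ are $p_1=e_{11}+e_{12}$ and $p_g=-e_{12}$. Lemma \ref{key} gives $H=\{1\}$ and $e=e_{11}+e_{12}$. Here $p_g\ne0$ although $g\notin H$, which explains why $H$ is defined through $\chi$ and not through the degrees occurring in $p$.

\subsection{Quivers without oriented cycles}
Theorem \ref{main} holds for every non-zero quotient $A$ of the path algebra $P$ of a finite quiver without oriented cycles. Indeed, the vertex idempotents $\varepsilon_1,\ldots,\varepsilon_n$ have sum $1$, and can be numbered so that $P\varepsilon_x\subseteq\F\varepsilon_x+\sum_{y<x}\varepsilon_yP$. This is all that Proposition \ref{induction} uses about the $e_{xx}$. The simple $A$-modules are one-dimensional, so the regular representation embeds $A$ in $UT_{\dim A}$, and the rest of the proof applies unchanged.

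\subsection{Arbitrary subalgebras of $UT_n$}
An embedding in $UT_n$ is not enough by itself. Let $\operatorname{char}\F=r>0$, and let $G$ be cyclic of order $r$. The graded algebra $\F G\cong\F[z]/(z^r)$ embeds in $UT_r$ as an ungraded algebra, and its only idempotents are $0$ and $1$. A triangular system would thus have $t=1$ and $H_1=G$, which is impossible because $|G|=0$ in $\F$.

\end{document}
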